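\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\td}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
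\newtheorem{defi}[thm]{Definition}

\title[The motives of configuration spaces]{The motives of configuration spaces of points on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the category of mixed motives that arises from the arrangements of diagonals in the powers of a hyperbolic curve. It is the Tannakian category defined by the outer action of the motivic Galois group on the unipotent fundamental group of the curve. In particular, all its periods are polynomials in $1/2\pi i$ and in iterated integrals on the curve. This is an analogue, in every genus, of F. Brown's theorem on the periods of the moduli spaces $\mathcal{M}_{0,n}$. The main tools are a rigidity property of surface braid groups and a category of motivic sheaves which is stable under direct images. We also show that every multiple zeta value occurs for every hyperbolic curve, including the compact ones.
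\end{abstract}

\maketitle

\section{Introduction}

Let $k\subset\C$ be an algebraically closed field, $Y$ a smooth projective connected curve of genus $g$ over $k$, and $S\subset Y(k)$ a finite set, possibly empty. We assume that $C=Y\setminus S$ is hyperbolic, that is, $2g-2+|S|>0$. The divisors
$$\Delta_{i,j}=\{y_i=y_j\}\quad (i\neq j)\qquad\text{and}\qquad \{y_i=s\}\quad (s\in S)$$
form a hypersurface arrangement $L$ in $Y^n$. Its complement is the configuration space $C_n$ of $n$ distinct ordered points on $C$. For a graph $\Gamma$ on the vertices $1,\ldots,n$, we write $\Delta_\Gamma$ for the union of the diagonals indexed by the edges of $\Gamma$.

The Orlik-Solomon model of C. Dupont \cite{dupont}, which extends the model of I. Kriz \cite{kriz} and B. Totaro \cite{totaro}, computes the weight-graded pieces of the cohomology of the complement of any subarrangement of $L$. These pieces are built from $H^1(Y)$ and Tate twists. The model says nothing about the extensions between them, and hence nothing about the periods beyond those of $H^1(Y)$.

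The aim of this article is to identify the category generated by the \emph{mixed} motives of these arrangements, for absolute and for relative cohomology. The answer is phrased in terms of two classical objects.

\begin{itemize}
\item \textit{Arithmetic: the motivic Galois group.} Nori's mixed motives over $k$ form a Tannakian category \cite{hms}. We denote by $G$ its Tannaka group with respect to singular cohomology. Every group $H^q(X,Z)$, for a variety $X$ and a closed subvariety $Z$, is a representation of $G$, and this representation determines its mixed Hodge structure and its periods.

\item \textit{Topology: the unipotent fundamental group.} For $x\in C(k)$, let $\Pi(C,x)$ be the pro-unipotent completion of $\pi_1(C,x)$ over $\Q$. The group $G$ acts on it, and the corresponding periods are Chen's iterated integrals. The action depends on $x$, but the \emph{outer} action does not. Thus
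$$K=\{\sigma\in G\,\,|\,\,\sigma\text{ acts on }\Pi(C,x)\text{ by an inner automorphism}\}$$
is a closed normal subgroup of $G$ that only depends on $C$ (see \S\ref{secrigid}).
\end{itemize}

We denote by $\MM(C)$ the category of motives on which $K$ acts trivially. Its Tannaka group is the image of $G$ in the outer automorphism group of $\Pi(C,x)$. Here is our main theorem.

\begin{thm}\label{main}
Let $C=Y\setminus S$ be a hyperbolic curve.
\begin{enumerate}
\item For all $n$ and $q$, the following motives belong to $\MM(C)$:
\begin{enumerate}
\item $H^q(Y^n\setminus A,B\setminus A)$, where $A$ and $B$ are closed unions of strata of $L$;
\item $H^q(\td{X}\setminus A,B\setminus A)$, where $\td{X}$ is a wonderful compactification of $C_n$ and $\td{X}\setminus C_n=A\cup B$ is any partition of the set of its boundary divisors.
\end{enumerate}
\item The motives $H^q(C^n,\Delta_\Gamma)$, which are of type (a), generate the Tannakian category $\MM(C)$.
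\item The category $\MM(C)$ contains $\MM(\PP^1\setminus\{0,1,\infty\})$.
\end{enumerate}
\end{thm}

By restriction along the Hodge realization, the same statement holds for mixed Hodge structures. Part (1) is a special case of Theorem \ref{stable}, which covers every motive obtained from the constant sheaf by restrictions and by $!$- or $*$-extensions along the strata.

\subsection{Wonderful compactifications and periods}

Let $\omega$ be an algebraic $n$-form on $C_n$ and $\sigma$ an $n$-chain on $\td{X}$. If the poles of $\omega$ lie on $A$, and if $\sigma$ avoids $A$ and has its boundary on $B$, then $\int_\sigma\omega$ is a period of a motive of type (b). These are the motives of bi-arrangements in the sense of \cite{dupontbi}.

\begin{cor}\label{periods}
Let $x\in C(k)$, and let $\mathcal{I}\subset\C$ be the $k$-algebra generated by the values, on loops based at $x$, of the homotopy invariant iterated integrals on $C$ that are defined over $k$. Then $\mathcal{I}[1/2\pi i]$ contains all the periods of the motives of Theorem \ref{main}~(1). It also contains all multiple zeta values.
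\end{cor}

For $C=\PP^1\setminus\{0,1,\infty\}$ one may take $\td{X}=\overline{\mathcal{M}}_{0,n+3}$. A. Goncharov and Yu. Manin \cite{gm} conjectured that the periods are then multiple zeta values, and F. Brown proved it \cite{brown} by taking primitives and applying Stokes' formula. Algebras of functions that are closed under taking primitives were later constructed in genus one by Brown and A. Levin \cite{brownlevin}, and studied in higher genus by E. D'Hoker and O. Schlotterer \cite{dhs}. Theorem \ref{main} goes beyond these results in three respects.
\begin{enumerate}
\item It holds in every genus, and for compact curves. In the latter case no puncture has to be added: integrals with poles along the diagonals are expressed through the fundamental group of the compact curve itself.
\item It concerns motives, and not only numbers or functions.
\item It is an equality of categories. The outer action contains no more information than the diagonals, and no less.
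\end{enumerate}
On the other hand, our method is not algorithmic. Unlike Brown's theorem, it gives no bound on the length of the iterated integrals, and it requires $2\pi i$ to be inverted.

\subsection{Configuration spaces associated to graphs}

When $S$ is empty, Poincar\'e duality turns Theorem \ref{main} into a statement about the spaces $C(Y,\Gamma)=Y^n\setminus\Delta_\Gamma$ considered in \cite{bloch} and \cite[\S 6]{dupont}.

\begin{cor}\label{graphs}
Let $Y$ be a smooth projective curve of genus at least $2$. The cohomology groups of the spaces $C(Y,\Gamma)$ generate $\MM(Y)$. In other words, an element of $G$ acts trivially on all of them if and only if it acts on $\Pi(Y,x)$ by an inner automorphism.
\end{cor}

The link between diagonals and the fundamental group goes back to a theorem of A. Beilinson \cite[\S 3]{dg}, see also \cite{looijenga}, which concerns paths. Dupont and R. Hain \cite{duponthain} have recently used a cyclic version of it to relate cyclic graphs to the Goldman Lie algebra. Our proof of part (2) applies the same construction to bouquets of cycles and combines it with invariant theory. The main work lies in part (1), which says that no graph yields anything more.

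\subsection{Rigidity and motivic sheaves}

Let us describe the proof of part (1). The category $\MM(C)$ is not stable under extensions, so that it is not enough to control the terms of a spectral sequence. We proceed in three steps.

Every stratum $T$ of $L$ is a configuration space $C_m$. We first show that $K$ acts by inner automorphisms on the unipotent fundamental group of $T$ (Theorem \ref{rigid}). The analogous statement for pro-$\ell$ Galois representations is due to Y. Ihara and M. Kaneko \cite{ik} and N. Takao \cite{takao}. We give a short cohomological proof that treats all hyperbolic curves at once. Part (3) also has a pro-$\ell$ counterpart \cite{matsumoto,takao}.

These fundamental groups have trivial centre, so $K$ acts canonically on every unipotent motivic local system on $T$. We call a local system \emph{good} if this action is trivial. The second step shows that goodness propagates from a stratum to its boundary (Proposition \ref{boundary}). The reason is that the loop around a puncture generates a subgroup which is its own normalizer. No tangential base point is needed.

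Finally, there are enough good sheaves to kill all higher cohomology, so that cohomology is computed by global sections of good sheaves. This use of effaceability is inspired by M. Nori \cite{nori}. It takes the place of the primitives in \cite{brown}.

\subsection{Outline of this article}

In \S 2 we study the topology of configuration spaces and prove an acyclicity theorem (Theorem \ref{acyclic}).\\
In \S 3 we recall what we need about motivic sheaves and prove the rigidity theorem (Theorem \ref{rigid}).\\
In \S 4 we introduce good sheaves and prove part (1) of Theorem \ref{main}.\\
In \S 5 we prove parts (2) and (3) and the corollaries.

\subsection{Conventions and notations}

\begin{enumerate}
\item \textit{(Coefficients)} Cohomology groups, sheaves and motives have rational coefficients. Varieties are quasi-projective over $k$, and topological notions refer to their complex points.
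\item \textit{(Groups)} Group schemes are affine over $\Q$, hence reduced. We may thus test inclusions of subgroups, or the triviality of an action, on points with values in algebraically closed fields $\Omega\supset\Q$. We do not write the extension of scalars to $\Omega$.
\item \textit{(Categories)} The Tannakian category generated by a family of objects is its closure under direct sums, tensor products, duals and subquotients. It consists of the representations on which the common kernel of the family acts trivially.
\end{enumerate}

\section{The unipotent fundamental group of a configuration space}

This section is purely topological.

\subsection{Rational $K(\pi,1)$ spaces}\label{seckpi}

Let $\Theta$ be a connected manifold with the homotopy type of a finite complex. We write $\Pi(\Theta)$ for the pro-unipotent completion of its fundamental group, and omit the base point when it is harmless. The regular representation $\OO(\Pi(\Theta))$ is a union of unipotent local systems on $\Theta$. We say that $\Theta$ is a \emph{rational $K(\pi,1)$} if $H^q(\Theta,\OO(\Pi(\Theta)))=0$ for $q>0$. In that case $H^\bullet(\Theta,V)=H^\bullet(\Pi(\Theta),V)$ for every representation $V$ of $\Pi(\Theta)$.

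A non-compact surface of finite type is a rational $K(\pi,1)$, and its group $\Pi$ is free. A compact Riemann surface of genus at least $2$ is a rational $K(\pi,1)$ too, by J. Labute's results \cite{labute67,labute70}. For every hyperbolic curve $F$, the group $\Pi(F)$ and its graded Lie algebra have trivial centre; see \cite{ak} for the compact case.

\begin{lem}\label{affine}
Let $H$ be a group scheme and $P$ a closed subgroup that is contained in a normal pro-unipotent subgroup of $H$. Then $H/P$ is affine, and $H^q(P,\OO(H))=0$ for $q>0$.
\end{lem}

\begin{proof}
By passing to the limit we may assume that $H$ is algebraic. Then $P$ lies in the unipotent radical $R$. The quotient $R/P$ is an affine space, over which the $P$-torsor $R$ is trivial. By the Levi decomposition, $H/P$ is affine and $H\cong H/P\times P$ as a right $P$-variety. Hence $\OO(H)$ is a sum of copies of $\OO(P)$.
\end{proof}

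\begin{lem}\label{normalizer}
In a free pro-unipotent group of finite rank, every one-dimensional subgroup is its own normalizer.
\end{lem}

\begin{proof}
In the Lie algebra, let $u\neq 0$ and suppose that $[v,u]$ is a multiple of $u$. Then $[v,u]=0$ by pro-nilpotence. Commuting homogeneous elements of a free Lie algebra are proportional, so the leading term of $v$ is $\lambda$ times that of $u$ for some scalar $\lambda$. If $v-\lambda u$ were non-zero, the same would apply to its leading term, whose degree is too large.
\end{proof}

\subsection{Forgetting points}

We set $C_0=\Spec k$. Forgetting the last point defines a locally trivial fibration $C_{m+1}\rightarrow C_m$. Its fibre $F$ is the curve $C$ with $m$ points removed.

\begin{lem}\label{exact}
The sequence $1\rightarrow\Pi(F)\rightarrow\Pi(C_{m+1})\rightarrow\Pi(C_m)\rightarrow 1$ is exact, and the groups $\Pi(C_m)$ have trivial centre.
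\end{lem}

\begin{proof}
The spaces $C_m$ are aspherical, so the sequence of discrete groups is exact. Completion is right exact. The group $\pi_1(C_{m+1})$ acts unipotently on $H_1(F)$, because it acts trivially on the classes of the loops around the punctures and on the quotient $H_1(Y)$. Its action on $\Pi(F)$ by conjugation therefore extends to $\Pi(C_{m+1})$. It follows that the kernel of $\Pi(F)\rightarrow\Pi(C_{m+1})$ is central, hence trivial. The last claim follows by induction on $m$.
\end{proof}

Let $m\geq 1$ and let now $F$ be the curve $C$ with $m-1$ points removed. Applying the lemma to $C$ and to $F$, we get an exact sequence
\begin{equation}\label{twopoints}
1\rightarrow\Pi(F_2)\rightarrow\Pi(C_{m+1})\rightarrow\Pi(C_{m-1})\rightarrow 1,
\end{equation}
where $F_2$ is the configuration space of two points on $F$. The morphism $\Pi(F_2)\rightarrow\Pi(F)\times\Pi(F)$ is surjective.

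\subsection{The acyclicity theorem}

Let $t=(t_1,\ldots,t_m)$ be a complex point of $Y^m$. We choose small discs $\DD_i$ centred at $t_i$, which are equal if $t_i=t_j$ and disjoint otherwise, and which meet $S$ at most in their centre. We call $C_m\cap(\DD_1\times\cdots\times\DD_m)$ a \emph{local piece} of $C_m$ at $t$.

\begin{thm}\label{acyclic}
Let $\Theta$ be either $C_m$ or a local piece of $C_m$. Then $\Theta$ is a connected rational $K(\pi,1)$, and $\Pi(\Theta)\rightarrow\Pi(C_m)$ is injective. Consequently, if $H$ is a group scheme that contains $\Pi(C_m)$ as a normal subgroup, then
$$H^q(\Theta,\OO(H))=0\qquad\text{for }q>0.$$
\end{thm}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Forgetting the last point defines a fibration $\Theta\rightarrow\Theta'$, where $\Theta'\subset C_{m-1}$ is of the same kind. Its fibre $F'$ is contained in the fibre $F$ of $C_m\rightarrow C_{m-1}$. It is either $F$ itself or a disc with $r\geq 0$ punctures.

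We claim that $\Pi(F')\rightarrow\Pi(F)$ is injective. Only a disc with $r\geq1$ punctures needs an argument. If $F$ has a puncture outside the disc, then $\pi_1(F')$ is a free factor of $\pi_1(F)$. Otherwise $|S|\leq 1$, so that $g\geq 1$. In this case $\pi_1(F)$ is free on standard generators $a_i,b_i,c_1,\ldots,c_{r-1}$, and $\pi_1(F')$ is free on $c_1,\ldots,c_{r-1}$ and $\prod[a_i,b_i]$. The leading terms $c_1,\ldots,c_{r-1},\sum[a_i,b_i]$ freely generate a subalgebra of the free Lie algebra, which proves the claim.

By Lemma \ref{exact}, the group $\Pi(F')$ injects into $\Pi(C_m)$, and a fortiori into $\Pi(\Theta)$. Thus $1\rightarrow\Pi(F')\rightarrow\Pi(\Theta)\rightarrow\Pi(\Theta')\rightarrow 1$ is exact, and the inductive hypothesis shows that $\Pi(\Theta)$ injects into $\Pi(C_m)$. By Lemma \ref{affine}, the cohomology of $F'$ with coefficients in $\OO(\Pi(\Theta))$ is $\OO(\Pi(\Theta'))$, in degree $0$. The Leray spectral sequence and the inductive hypothesis now show that $\Theta$ is a rational $K(\pi,1)$. The last statement follows from Lemma \ref{affine}.
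\end{proof}

\section{The outer Galois action}

\subsection{Motivic sheaves}\label{secmotivic}

We use the following results.

\begin{enumerate}[(M1)]
\item For every variety $X$ there is a category $\mathsf{D}(X)$, the bounded derived category of perverse Nori motives. These categories carry the six operations. They have a conservative Betti realization, with values in constructible complexes, which commutes with the operations \cite{im,terenzi}.

\item Let $\mathsf{Sh}(X)$ be the heart of the constructible t-structure, whose objects we call \emph{motivic sheaves}. The Betti realization is exact and faithful on $\mathsf{Sh}(X)$, and $\mathsf{Sh}(\Spec k)$ is the category of Nori motives. The operations lift to stable $\infty$-categories, and $\mathsf{D}(X)$ is the bounded derived category of $\mathsf{Sh}(X)$ \cite{tubach}. Inverse images and extensions by zero are computed termwise on complexes of motivic sheaves.

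\item Nori motives have an exact weight filtration $W$ which is compatible with tensor products, and pure motives are semi-simple \cite[\S 10.2]{hms}.

\item Let $X$ be smooth and connected, and $x\in X(k)$. The motivic sheaves whose realization is a unipotent local system form a Tannakian category $\mathsf{Un}(X)$. Its Tannaka group at $x$ is an extension
$$1\rightarrow\Pi(X,x)\rightarrow G(X)\rightarrow G\rightarrow 1,$$
which is split by $x$ and functorial in $(X,x)$.
\end{enumerate}

Statement (M4) is the unipotent part of E. Jacobsen's theorem \cite[Theorem 1.3 and \S 1.4]{jacobsen}: the Tannaka group of all motivic local systems is an extension of $G$ by the Tannaka group of local systems of geometric origin, and the latter are stable under extensions. The splitting defines the action of $G$ on $\Pi(X,x)$. For $V\in\mathsf{Un}(X)$, the motive $H^0(X,V)$ is the submotive $V_x^{\Pi(X,x)}$ of the fibre.

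We write $f_*$ for the derived direct image, $\HH^q$ for the cohomology sheaves, and
$$f_\circ=\HH^0f_*$$
for the ordinary direct image of motivic sheaves.

\subsection{Beilinson's theorem}

Let $X$ be smooth and connected, and let $J$ be the augmentation ideal of $\Q[\pi_1(X,x)]$. The spaces $E_N=(J/J^{N+1})^\vee$ are subrepresentations of $\OO(\Pi(X,x))$, whose union is the ideal of the functions that vanish at the identity. For $N\geq1$, let $M_x\subset X^N$ be the union of the subvarieties
$$M_i=\{y_i=y_{i+1}\},\qquad 0\leq i\leq N,\qquad\text{where } y_0=y_{N+1}=x.$$

\begin{thm}[Beilinson]\label{beilinson}
We have $H^q(X^N,M_x)=0$ for $q<N$. There is an isomorphism of motives $H^N(X^N,M_x)\cong E_N$, which is natural with respect to the homeomorphisms of $(X,x)$.
\end{thm}

\begin{proof}
The topological statement is \cite[Proposition 3.4]{dg}. We only check that the isomorphism is compatible with the action of $G$ defined by (M4). Let $y_{N+1}=y$ vary in $X$, and consider the complex of motivic sheaves on $X^N\times X$ whose term of degree $p\leq N$ is the sum of the constant sheaves on the $p$-fold intersections of the $M_i$. Its $N$-th direct image on $X$ is a motivic sheaf $V$. By loc.\ cit., $V$ is a local system whose fibre at $y$ is dual to $\Q[\pi_1(X;x,y)]/J^{N+1}$. At $y=x$, the omitted term of degree $N+1$ gives a morphism of motives $V_x\rightarrow\Q$ with kernel $H^N(X^N,M_x)$, and this morphism is the evaluation on the constant path. Thus the vector $1\in V_x^\vee$ is fixed by $G$, and the isomorphism $u\mapsto u\cdot 1$ from $\Q[\pi_1(X,x)]/J^{N+1}$ to $V_x^\vee$ is $G$-equivariant.
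\end{proof}

In particular the abelianization of $\Pi(X,x)$ is the motive $H_1(X)$, and $\Lie\Pi(X,x)$ has negative weights. Let $F$ be a hyperbolic curve of genus $g$ with $r$ punctures. Since $\Pi(F)$ is free for $r>0$, and by \cite{labute70} for $r=0$, we get the usual presentation
\begin{equation}\label{presentation}
\gr^W\Lie\Pi(F)=\Big\langle a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_r\,\,\Big|\,\,\sum[a_i,b_i]+\sum c_j=0\Big\rangle,
\end{equation}
where $a_i$ and $b_i$ have weight $-1$ and $c_j$ has weight $-2$.

\subsection{Derivations of the braid Lie algebra on two strands}

Let $F$ be a hyperbolic curve. We set
$$\p=\gr^W\Lie\Pi(F),\qquad \q=\gr^W\Lie\Pi(F_2),\qquad \rr=\ker(\q\twoheadrightarrow\p\oplus\p).$$
Let $U$ be the enveloping algebra of $\p$. It is a $(\p\oplus\p)$-module via $(\xi,\eta)\cdot u=\xi u-u\eta$, and so are its tensor powers. Let $\rr=\rr^1\supset\rr^2\supset\cdots$ be the lower central series of $\rr$, and let $t\in\rr$ be the class, of weight $-2$, of a small loop around the diagonal.

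\begin{lem}\label{relation}
There is an isomorphism of $(\p\oplus\p)$-modules $\rr/\rr^2\cong U$ that sends $t$ to $1$. It identifies $\rr^i/\rr^{i+1}$ with the direct summand of $U^{\otimes i}$ formed by the Lie elements.
\end{lem}

\begin{proof}
By Lemma \ref{exact}, the kernel $\mathfrak{f}$ of the second projection $\q\rightarrow\p$ is the Lie algebra (\ref{presentation}) of $F$ minus a point. It is free, and $\rr$ is its ideal generated by $t$. We claim that $\rr/\rr^2$ is the free module on $t$ over $\mathfrak{f}/\rr=\p$. If $F$ is affine, then $\mathfrak{f}$ is the free product of $\p$ and $\Q t$, and the claim is Lazard's elimination theorem. If $F$ is compact, then $\mathfrak{f}$ is free on the $a_i,b_i$, we have $t=-\sum[a_i,b_i]$, and the claim is Labute's theorem on Lie algebras with one relation \cite{labute67}.

A punctured tubular neighbourhood of the diagonal has the homotopy type of an oriented circle bundle over $F$. Its fundamental group centralizes the small loop and surjects onto the diagonal subgroup of $\pi_1(F)\times\pi_1(F)$. Hence the diagonal copy of $\p$ kills the class of $t$ in $\rr/\rr^2$, which gives the first statement. The second one follows because $\rr$, a subalgebra of $\mathfrak{f}$, is free.
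\end{proof}

\begin{lem}\label{vanishing}
Let $i\geq 1$.
\begin{enumerate}
\item The invariants of the diagonal copy of $\p$ in $U^{\otimes i}$ are the multiples of $1^{\otimes i}$.
\item We have $H^1(\p\oplus\p,U^{\otimes i})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following remark: if $P$ and $P'$ are graded $\p$-modules and $P^{\p}=0$, then $(P\otimes P')^{\p}=0$. Indeed, $\p$ lowers weights, so the component of an invariant which has the highest weight in $P'$ lies in $P^{\p}\otimes P'$.

(1) By the Poincar\'e-Birkhoff-Witt theorem, $U^{\otimes i}$ is the sum of $\Q\,1^{\otimes i}$ and of submodules of $\p^{\otimes j}$ with $j\geq 1$. The remark applies because $\p$ has trivial centre.

(2) Letting the first copy of $U$ act, we get an isomorphism $U\otimes U^{\otimes(i-1)}\rightarrow U^{\otimes i}$, $u\otimes v\mapsto u\cdot(1\otimes v)$. On the source, the action becomes
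$$(\xi,\eta)\cdot(u\otimes v)=(\xi u-u\eta)\otimes v+u\otimes\mathrm{ad}(\eta)(v).$$
The first copy of $\p$ has no invariants. The Hochschild-Serre spectral sequence thus gives
$$H^1(\p\oplus\p,U^{\otimes i})=(P\otimes U^{\otimes(i-1)})^{\p},$$
where $P=H^1(\p,U)$ is computed with the left multiplication and carries the action coming from the right multiplication. It is enough to show that $P^{\p}=0$.

If $F$ is compact, Labute's theorem gives a free resolution $0\rightarrow U\rightarrow U^{2g}\rightarrow U$ of the trivial module. This complex is self-dual, so $P=0$.

If $F$ is affine, then $U$ is a free associative algebra on generators $\xi_1,\ldots,\xi_e$ with $e\geq 2$, and $P$ is the quotient of $U^e$ by the vectors $(\xi_1v,\ldots,\xi_ev)$. Suppose that the class of $(u_1,\ldots,u_e)$ is invariant. Then there are elements $v_l$ such that $u_j\xi_l=\xi_jv_l$ for all $j$ and $l$. Taking $l\neq j$, we see that $u_j=\xi_jw_j$ for some $w_j$. Then $w_j\xi_l=v_l$, so $w_j$ does not depend on $j$ and the class is zero.
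\end{proof}

\begin{prop}\label{derivations}
Every derivation $\delta$ of $\q$ which is homogeneous of negative weight and takes its values in $\rr$ is of the form $\mathrm{ad}(u)$, for a homogeneous element $u\in\rr$.
\end{prop}

\begin{proof}
Suppose that $\delta$ takes its values in $\rr^i$. It defines a $1$-cocycle $\overline{\delta}:\q\rightarrow\rr^i/\rr^{i+1}$, whose restriction to $\rr$ induces a morphism of $(\p\oplus\p)$-modules $\rr/\rr^2\rightarrow\rr^i/\rr^{i+1}$. By Lemmas \ref{relation} and \ref{vanishing}~(1), $\overline{\delta}(t)$ is a multiple of $1^{\otimes i}$. This multiple is zero: for $i=1$ because $\delta$ has negative weight, and for $i\geq 2$ because $1^{\otimes i}$ is not a Lie element.

Thus $\overline{\delta}$ factors through $\p\oplus\p$, and it is a coboundary by Lemma \ref{vanishing}~(2). After subtracting $\mathrm{ad}(u)$, for some $u\in\rr^i$ of the same weight as $\delta$, we may assume that $\delta$ takes its values in $\rr^{i+1}$. This process ends with $\delta=0$, because $\q$ is finitely generated and $\rr^i$ has weights at most $-2i$.
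\end{proof}

\subsection{The rigidity theorem}\label{secrigid}

For $m\geq 1$, let $Z_m$ be the centralizer of $\Pi(C_m)$ in $G(C_m)$. It is a closed normal subgroup. By Lemma \ref{exact} it meets $\Pi(C_m)$ trivially, so it maps isomorphically onto a closed normal subgroup $K_m$ of $G$. The points of $K_m$ are the elements of $G$ that act on $\Pi(C_m)$ by inner automorphisms. A path between two base points gives an isomorphism between the corresponding extensions (M4), so $K_m$ does not depend on the base point. By definition $K=K_1$.

\begin{thm}\label{rigid}
We have $K_m=K$ for all $m\geq 1$.
\end{thm}

\begin{proof}
The equivariant surjection $\Pi(C_m)\rightarrow\Pi(C)$ shows that $K_m\subset K$. Let $\sigma\in K$, and assume by induction that $\sigma\in K_m$. We prove that $\sigma\in K_{m+1}$.

The element $\sigma$ acts trivially on $H_1(C)$. Hence it acts trivially on $H_1(Y)$, and also on $\Q(1)$, which is a submotive of $H_1(Y)^{\otimes 2}$ if $g\geq 1$ and of $H_1(C)$ if $g=0$. It therefore acts trivially on $\gr^WH_1$ of every open subset of $Y$. By Lemma \ref{exact} and (M3), it acts trivially on $\gr^W\Lie\Pi(C_{m+1})$. So does every inner automorphism.

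Let $p,p':\Pi(C_{m+1})\rightarrow\Pi(C_m)$ be the morphisms that forget one of the last two points. On their targets, $\sigma$ acts as the conjugation by some elements $h$ and $h'$. These have the same image in $\Pi(C_{m-1})$, since this group has trivial centre. By (\ref{twopoints}) and the surjectivity of $\Pi(F_2)\rightarrow\Pi(F)\times\Pi(F)$, they come from a single element of $\Pi(C_{m+1})$. Composing $\sigma$ with an inner automorphism, we thus get an automorphism $\alpha$ of $\Pi(C_{m+1})$ which is trivial on $\gr^W$ and satisfies $p\alpha=p$ and $p'\alpha=p'$.

The automorphism $\alpha$ preserves $\Pi(F_2)$. Suppose that $\alpha-\mathrm{id}$ lowers the weight filtration of $\Lie\Pi(F_2)$ by $w\geq 1$. Then it induces a derivation of $\q$ of weight $-w$, with values in $\rr$. By Proposition \ref{derivations}, we can increase $w$ by composing $\alpha$ with the conjugation by an element of $W_{-w}$ of $\ker(p)\cap\ker(p')$. The product of these successive corrections converges, so we may assume that $\alpha$ is the identity on $\Pi(F_2)$. For every $\gamma\in\Pi(C_{m+1})$, the element $\gamma^{-1}\alpha(\gamma)$ then lies in $\Pi(F_2)$ and centralizes it. Hence $\alpha$ is the identity.
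\end{proof}

\section{Good sheaves and the main theorem}

By a \emph{stratum} we mean a non-empty subset of $Y^n$ on which a given set of equations of $L$ holds, and no other. Every stratum $T$ is isomorphic to some $C_m$, in such a way that its closure $\overline{T}$ is $Y^m$. We denote its inclusion by $j_T:T\rightarrow Y^n$. The letters $Z$ and $Z'$ denote locally closed unions of strata. Since $L$ is locally a hyperplane arrangement, the stratification is locally trivial along each stratum. Hence, if a sheaf is locally constant on the strata, so are its higher direct images under an inclusion $Z\rightarrow Z'$.

\subsection{Good sheaves}

Let $T\cong C_m$ be a stratum. We define a normal subgroup $K_T$ of $G(T)$ by $K_T=Z_m$ if $m\geq 1$ and $K_T=K$ if $m=0$. By Theorem \ref{rigid} it maps isomorphically onto $K$. The quotient $H(T)=G(T)/K_T$ is therefore an extension
\begin{equation}\label{HT}
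1\rightarrow\Pi(T)\rightarrow H(T)\rightarrow G/K\rightarrow 1.
\end{equation}

\begin{defi}
An object of $\mathsf{Un}(T)$ is \emph{good} if $K_T$ acts trivially on it. A motivic sheaf on $Z$ is \emph{good} if its restriction to every stratum $T\subset Z$ is a good object of $\mathsf{Un}(T)$. A motivic sheaf on $\Spec k$ is \emph{good} if it belongs to $\MM(C)$.
\end{defi}

The constant sheaf is good. Good sheaves are stable under direct sums, kernels, cokernels, restrictions and extensions by zero. A subsheaf of a good sheaf is good as soon as it is locally constant on the strata.

\subsection{Direct images of good sheaves}

\begin{prop}\label{boundary}
Let $V$ be a good local system on a stratum $T$, and let $T'$ be a stratum of codimension one in $\overline{T}$. Then $\Phi(V)=(j_{T\circ}V)_{|T'}$ is good.
\end{prop}

\begin{proof}
We identify $T$ with $C_m$ in such a way that $T'\cong C_{m-1}$ is given by an equation $y_m=y_i$ or $y_m=s$. Forgetting $y_m$ defines a morphism $\rho:T\rightarrow T'$, which extends to a retraction of $T\cup T'$ onto $T'$. Adjunction then gives an isomorphism $\Phi(\rho^*V')\cong V'$ for every $V'\in\mathsf{Un}(T')$.

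Let $x'\in T'(k)$ and $F=\rho^{-1}(x')$. This is an affine hyperbolic curve which has $x'$ as one of its punctures. We choose a base point $x\in F(k)$ close to $x'$. The small loop around $x'$ generates a one-dimensional subgroup $I$ of the free pro-unipotent group $\Pi(F)$. The sheaf $\Phi(V)$ is an object of $\mathsf{Un}(T')$, with fibre
$$\Phi(V)_{x'}=V_x^I.$$
Since $\Pi(T)\rightarrow\Pi(T')$ is surjective, $\rho$ sends $K_T$ to $K_{T'}$. It thus induces a morphism from $H=H(T)$ to $H(T')$, whose kernel is $\Pi(F)$ by (\ref{HT}) and Lemma \ref{exact}.

Let $\kappa\in K_{T'}$. It acts on $V_x^I$ for every good $V$, that is, for every representation $V_x$ of $H$. This action is natural in $V$, and it is compatible with the morphisms of motivic sheaves $\Phi(V_1)\otimes\Phi(V_2)\rightarrow\Phi(V_1\otimes V_2)$. We extend it to unions of representations, and apply it to the algebra $\OO(H)$, on which $H$ acts by right translations. We get an automorphism of the algebra $\OO(H)^I$, which commutes with left translations by naturality.

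By Lemma \ref{affine}, this is an automorphism of the homogeneous space $H/I$. It is therefore the right multiplication by an element $h\in H$ that normalizes $I$. Using the matrix coefficients $V_x\rightarrow\OO(H)$, we deduce that
$$\kappa v=hv\qquad\text{for every good $V$ and every } v\in V_x^I.$$

If $V=\rho^*V'$ with $V'$ good, then $\kappa$ acts trivially on $\Phi(V)\cong V'$. Hence $h$ has trivial image in $H(T')$, so that $h\in\Pi(F)$. By Lemma \ref{normalizer} we have $h\in I$. Thus $\kappa$ acts trivially on $V_x^I$ for every good $V$.
\end{proof}

Until the end of \S\ref{seccomplexes}, we let $f$ be either an inclusion $Z\rightarrow Z'$ or the structure morphism $Z\rightarrow\Spec k$.

\begin{prop}\label{underived}
If $\FF$ is a good sheaf on $Z$, then $f_\circ\FF$ is good.
\end{prop}

\begin{proof}
We first show that $j_{T\circ}V$ is good for every good local system $V$ on a stratum $T$, by induction on the dimension of $T$. Every stratum in $\overline{T}\setminus T$ lies in the closure of a stratum $T'$ of codimension one in $\overline{T}$. The adjunction morphism
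$$j_{T\circ}V\rightarrow j_{T'\circ}\Phi(V)$$
is injective on $\overline{T'}$. Indeed, a germ at a point of $\overline{T'}$ is a section of $V$ on a local piece $\Theta$ of $T$. If its image vanishes, then it vanishes near $T'$, hence on all of $\Theta$, which is connected. The target is good by Proposition \ref{boundary} and the inductive hypothesis. So $j_{T\circ}V$ is good.

Moreover $H^0(T,V)=V_x^{\Pi(T)}$ is a representation of $H(T)/\Pi(T)=G/K$, hence belongs to $\MM(C)$. The general case follows by applying the left exact functor $f_\circ$ to the monomorphism
\begin{equation}\label{embedding}
\FF\rightarrow\bigoplus_{T\subset Z}(j_{T\circ}\FF_{|T})_{|Z}.\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{efface}
For every good sheaf $\FF$ on $Z$ there is a monomorphism $\FF\rightarrow\FF'$ into a good sheaf such that $\HH^qf_*\FF\rightarrow\HH^qf_*\FF'$ is zero for all $q>0$.
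\end{prop}

\begin{proof}
By (\ref{embedding}) we may assume that $\FF=j_\circ V$, where $j:T\rightarrow Z$ is the inclusion of a stratum and $V$ is good. We embed $V$ into a finite sum of copies of $\OO(H(T))$. We write this sum as the filtered union of its finite-dimensional subrepresentations $V_\lambda$ that contain $V$. They are good local systems, so the sheaves $j_\circ V_\lambda$ are good by Proposition \ref{underived}.

The required vanishing can be checked on Betti realizations. For $q>0$, the stalks of $\HH^qj_*V_\lambda$ and of $\HH^q(fj)_*V_\lambda$ are zero or of the form $H^q(\Theta,V_\lambda)$, where $\Theta$ is $T$ or a local piece of $T$. By (\ref{HT}) and Theorem \ref{acyclic}, their colimit over $\lambda$ vanishes. These stalks are finite-dimensional, and they are locally constant along finitely many connected strata. Hence both systems of sheaves are \emph{essentially zero}: each term maps to zero in some later term.

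The Leray spectral sequence
$$\HH^pf_*\,\HH^qj_*V_\lambda\Longrightarrow\HH^{p+q}(fj)_*V_\lambda$$
now shows that the system $\HH^pf_*(j_\circ V_\lambda)$ is essentially zero for $p>0$. Only finitely many degrees occur, so we can take $\FF'=j_\circ V_\lambda$ for $\lambda$ large enough.
\end{proof}

\subsection{Good complexes}\label{seccomplexes}

\begin{defi}
An object of $\mathsf{D}(Z)$ or of $\mathsf{D}(\Spec k)$ is a \emph{good complex} if it is a direct summand of an object represented by a bounded complex of good sheaves.
\end{defi}

The cohomology sheaves of a good complex are good. The following theorem is the general form of Theorem \ref{main}~(1).

\begin{thm}\label{stable}
Good complexes are stable under $j^*$, $j_!$ and $j_*$, for every inclusion $j:Z\rightarrow Z'$. If $\FF$ is a good complex on $Z$, then the motives $H^q(Z,\FF)$ belong to $\MM(C)$.
\end{thm}

\begin{proof}
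The functors $j^*$ and $j_!$ are computed termwise. It remains to prove that $f_*\FF^\bullet$ is a good complex when $\FF^\bullet$ is a complex of good sheaves in degrees $a\leq p\leq b$. We may enlarge $b$ so that $b>a$ and $f_*\FF^\bullet$ has no cohomology above degree $b$.

For $p=a,\ldots,b-1$ in turn, we replace the term of degree $p$ by a sheaf given by Proposition \ref{efface}, and the term of degree $p+1$ by the resulting push-out. Each step is a quasi-isomorphism of complexes of good sheaves. Repeating the whole procedure, we get quasi-isomorphisms
$$\FF^\bullet=\FF_0^\bullet\rightarrow\FF_1^\bullet\rightarrow\FF_2^\bullet\rightarrow\cdots$$
between complexes of good sheaves in degrees $a\leq p\leq b$, such that $\HH^qf_*\FF_i^p\rightarrow\HH^qf_*\FF_{i+1}^p$ is zero for $q>0$ and $p<b$.

Let $f_\circ\FF_i^\bullet$ be the complex obtained by applying $f_\circ$ termwise. It consists of good sheaves by Proposition \ref{underived}. By adjunction and (M2) we have cofibre sequences
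$$f_\circ\FF_i^\bullet\rightarrow f_*\FF_i^\bullet\rightarrow R_i$$
which are functorial in the complex $\FF_i^\bullet$. The stupid filtration of $\FF_i^\bullet$ induces a filtration of $\HH^q(R_i)$, whose graded pieces are subquotients of the sheaves $\HH^{q-p}f_*\FF_i^p$ with $a\leq p<q$. For $q\leq b$ there are at most $b-a$ of these pieces, and the transition morphisms vanish on them. Therefore
$$\tau_{\leq b}R_i\rightarrow\tau_{\leq b}R_{i+b-a}$$
is zero on cohomology sheaves.

The objects $\tau_{\leq b}R_i$ have their cohomology in the $b-a$ degrees $a+1,\ldots,b$. By induction on the number of degrees, a composite of $b-a$ morphisms between such objects vanishes if each of them is zero on cohomology. Hence $\tau_{\leq b}R_0\rightarrow\tau_{\leq b}R_N$ is zero for $N=(b-a)^2$.

The morphism $f_*\FF_0^\bullet\rightarrow R_0$ factors through $\tau_{\leq b}R_0$. It follows that $f_*\FF_0^\bullet\cong f_*\FF_N^\bullet\rightarrow R_N$ is zero. Thus $f_*\FF^\bullet$ is a direct summand of $f_\circ\FF_N^\bullet$.
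\end{proof}

\subsection{Wonderful compactifications}

Let $\pi:\td{X}\rightarrow Y^n$ be the wonderful compactification associated to a building set $\mathcal{G}$ of closed strata of $L$ \cite{fm,li}. It is an isomorphism over $C_n$, and $\td{X}\setminus C_n$ is a simple normal crossing divisor with one component $D_\Sigma$ for each $\Sigma\in\mathcal{G}$. The preimage of $\Sigma\in\mathcal{G}$ is the union of the $D_{\Sigma'}$ with $\Sigma'\subset\Sigma$. Consequently, if $T\subset L$ is a stratum and $\Sigma$ is minimal among the elements of $\mathcal{G}$ that contain $T$, then
\begin{equation}\label{onedivisor}
\pi^{-1}(T)\subset D_\Sigma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}~(1)]
A motive of type (a) is the cohomology of $Z=Y^n\setminus A$ with coefficients in the extension by zero of the constant sheaf on $Z\setminus B$. This sheaf is good, so Theorem \ref{stable} applies.

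A motive of type (b) is the cohomology of $\mathcal{K}=u_*v_!\Q$, where $v:C_n\rightarrow\td{X}\setminus A$ and $u:\td{X}\setminus A\rightarrow\td{X}$ are the inclusions. The $!$-restriction of $\mathcal{K}$ to $A$ vanishes. So does its $*$-restriction to $B$, by the K\"unneth formula in local coordinates adapted to $A\cup B$. Let $\FF=\pi_*\mathcal{K}$. By (\ref{onedivisor}) and proper base change, every stratum $T\subset L$ satisfies $j_T^!\FF=0$ or $j_T^*\FF=0$.

We now add the strata to $C_n$ one at a time, by decreasing dimension. At each step, the restriction of $\FF$ to the larger open set is $j_*$ or $j_!$ of its restriction to the smaller one. Since $\FF$ is constant on $C_n$, Theorem \ref{stable} shows that $\FF$ is a good complex and that its cohomology belongs to $\MM(C)$.
\end{proof}

\section{Graphs and periods}

\subsection{Bouquets of cycles}

We fix $x\in C(k)$ and write $\Pi=\Pi(C,x)$. This group acts on $\Pi^r$ by simultaneous conjugation. For $N\geq 2$ and $r\geq 1$, let $\Gamma(N,r)$ be the graph formed by $r$ cycles of length $N+1$ glued along one common vertex $0$.

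\begin{prop}\label{bouquet}
There is an isomorphism of motives
$$H^{rN}(C^{rN+1},\Delta_{\Gamma(N,r)})\cong(E_N^{\otimes r})^{\Pi}.$$
\end{prop}

\begin{proof}
The coordinate $y_0$ makes $(C^{rN+1},\Delta_{\Gamma(N,r)})$ a locally trivial fibration of pairs over $C$. Its fibre over $x$ is the $r$-th power of the pair $(C^N,M_x)$. By Theorem \ref{beilinson} and the K\"unneth formula, the cohomology of this fibre vanishes below degree $rN$, and it is the motive $E_N^{\otimes r}$ in degree $rN$.

The monodromy along a loop is induced by the homeomorphism of $C$ that pushes $x$ along this loop. It therefore acts on $E_N$ by conjugation. By the Leray spectral sequence, the restriction to the fibre is injective in degree $rN$, with image the invariants. This restriction is a morphism of motives.
\end{proof}

\begin{lem}\label{inner}
An automorphism $\sigma$ of $\Pi$ that acts trivially on $\OO(\Pi^r)^\Pi$ for all $r$ is inner.
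\end{lem}

\begin{proof}
Let $P$ be the quotient of $\Pi$ by a term of its lower central series, and let $r=\dim H_1(C)$. By Rosenlicht's theorem \cite{rosenlicht}, finitely many invariant rational functions separate the $P$-orbits in a dense open subset of $P^r$. Each of them is a quotient of two invariant regular functions, because its ideal of denominators is a non-zero representation of the unipotent group $P$. Hence $\OO(P^r)^P$ separates the orbits in a dense open subset $O\subset P^r$.

The tuples that generate $P$ also form a dense open subset. Choose such a tuple $z$ in $O\cap\sigma^{-1}(O)$. Then $\sigma(z)$ is conjugate to $z$, so $\sigma$ is inner on $P$. The elements of $P$ that induce $\sigma$ form a torsor under the centre of $P$, which is a finite-dimensional vector space. As $P$ varies, these torsors satisfy the Mittag-Leffler condition, so their limit is not empty.
\end{proof}

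\begin{proof}[Proof of Theorem \ref{main}~(2)]
The motives $H^q(C^n,\Delta_\Gamma)$ are of type (a), with $A=Y^n\setminus C^n$. So $K$ acts trivially on them. Conversely, suppose that $\sigma\in G$ acts trivially on all of them. Since $\OO(\Pi)=\Q\oplus\bigcup_NE_N$, Proposition \ref{bouquet} shows that $\sigma$ acts trivially on $\OO(\Pi^r)^\Pi$ for all $r$. By Lemma \ref{inner} we have $\sigma\in K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
The motive $H^q(Y^n,\Delta_\Gamma)$ is dual to $H^{2n-q}(C(Y,\Gamma))(n)$. Both families contain $H^2(Y)=\Q(-1)$, so they generate the same category.
\end{proof}

\subsection{Comparison with genus zero}

Configurations on the affine line appear in $Y^n$ when several points collide.

\begin{proof}[Proof of Theorem \ref{main}~(3)]
Let $P=\A^1\setminus\{0,1\}$. By part (2) applied to $P$, it is enough to show that $H^q(P^n,\Delta_\Gamma)$ belongs to $\MM(C)$ for every graph $\Gamma$.

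On $Y^{n+2}$, with coordinates $(u,v,y_1,\ldots,y_n)$, we consider the open set
$$Z=\{u\neq v,\ y_i\neq u,\ y_i\neq v\ \text{ for all }i\}$$
and its inclusion $j:Z\rightarrow Y^{n+2}$. Let $\FF$ be the extension by zero to $Z$ of the constant sheaf on $Z\setminus\Delta_\Gamma$. Let $T\cong C$ be the stratum on which all the coordinates are equal and lie in $C$. By Theorem \ref{stable}, the local system
$$V=(\HH^qj_*\FF)_{|T}$$
is good. A tubular neighbourhood of $T$, together with its diagonals, is a fibre bundle associated to the tangent bundle of $C$. The structure group $\C^\times$ is connected, so $V$ has trivial monodromy. Hence its fibre $V_x=H^0(T,V)$ belongs to $\MM(C)$.

We now compute this fibre. Let $z$ be a rational function on $C$ which is a uniformizer at $x$. On a Zariski neighbourhood of $(x,\ldots,x)$, it defines an \'etale morphism to $\A^{n+2}$ under which the preimage of each diagonal is the corresponding diagonal. By smooth base change, the motive $V_x$ is the stalk at the origin of the analogous sheaf on $\A^{n+2}$.

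On $\A^{n+2}$ everything is invariant under dilations, so the restriction from global cohomology to the stalk at the origin is an isomorphism. The coordinates $u$, $v-u$ and $(y_i-u)/(v-u)$ identify the analogue of $Z$ with $\A^1\times\mathbb{G}_m\times P^n$. Thus
$$V_x\cong H^q(P^n,\Delta_\Gamma)\oplus H^{q-1}(P^n,\Delta_\Gamma)(-1),$$
which proves the claim.
\end{proof}

\subsection{Periods}

The periods of the motives $E_N$ of $(C,x)$ are iterated integrals, by Chen's theorem \cite{chen,hain}. More precisely, if $C$ is affine, they are the $k$-linear combinations of the integrals $\int_\gamma\omega_1\cdots\omega_r$, where $1\leq r\leq N$, $\gamma$ is a loop based at $x$ and the $\omega_i$ are regular $1$-forms on $C$. If $C$ is compact and $s\neq x$ is a $k$-point, then $E_N$ is a submotive of the corresponding motive of $C\setminus\{s\}$. Its periods come from those $k$-linear combinations of iterated integrals on $C\setminus\{s\}$ that only depend on the class of the loop in $\pi_1(C,x)$. In both cases, the algebra $\mathcal{I}$ of Corollary \ref{periods} is the $k$-algebra generated by the periods of the $E_N$.

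\begin{proof}[Proof of Corollary \ref{periods}]
An element of $G$ that acts trivially on all the $E_N$ acts trivially on $\Pi$, hence belongs to $K$. So $\MM(C)$ is contained in the Tannakian category generated by the $E_N$.

The periods of a subquotient of a motive are periods of that motive. Those of a tensor product are sums of products of periods of the factors. Those of a dual are polynomials in the periods, divided by the determinant of the period matrix. The determinant of $E_N$ is a Tate motive, because $G$ acts on $\gr^WE_N$ through the group of symplectic similitudes of $H^1(Y)$, or through its character on $\Q(1)$ if $g=0$. Therefore all the periods of $\MM(C)$ lie in $\mathcal{I}[1/2\pi i]$. The first statement now follows from Theorem \ref{main}~(1).

By \cite{gm}, every multiple zeta value of weight $n$ is a period of $H^n(\overline{\mathcal{M}}_{0,n+3}\setminus A,B\setminus A)$. Here $B$ is the union of the boundary divisors that meet the closure of the cell $\{0<y_1<\cdots<y_n<1\}$, and we may take for $A$ the union of all the others. This motive belongs to $\MM(\PP^1\setminus\{0,1,\infty\})$ by part (1) of Theorem \ref{main}, hence to $\MM(C)$ by part (3).
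\end{proof}

\begin{rem}
Hyperbolicity cannot be dropped. If $E$ is an elliptic curve, then $\Pi(E)$ is abelian, and the outer action only sees the pure motive $H_1(E)$. On the other hand, translating by one of the coordinates shows that the motives of type (a) for $E$ contain, as direct summands, the motives $H^q((E\setminus\{0\})^n,\Delta_\Gamma)$. They are also of type (a) for $E\setminus\{0\}$. By Theorem \ref{main}, they generate $\MM(E\setminus\{0\})$, which contains the non-split extension with period $\zeta(3)$.
\end{rem}

\end{document}
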